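\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Lp}{\Delta}
\newcommand{\ka}{\kappa}
\newcommand{\bbr}[1]{{\partial B({#1})}}
\newcommand{\sn}[1]{\Vert #1\Vert_\infty}

\begin{document}

\title{The Feller Property for Model Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is Feller if its heat semigroup maps functions vanishing at infinity to functions vanishing at infinity. Wojciechowski characterized the Feller model graphs in terms of two series. We give a short proof of this theorem by applying the semigroup to explicit test functions, with no use of the elliptic characterization of the Feller property. The same functions prove the comparison theorem for general graphs and give a decay estimate for the heat kernel.
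\end{abstract}

\maketitle

\section{Introduction}
The Feller property asks that heat which is initially small near infinity remain so at each later time. It was studied for Markov chains by Reuter and Riley \cite{RR} and for Riemannian manifolds by Azencott \cite{Az}, Yau \cite{Y}, Dodziuk \cite{D} and Pigola and Setti \cite{PS}, among others. For weighted graphs, the theory was developed by Wojciechowski \cite{W}. His main result, the counterpart of Azencott's theorem on model manifolds, decides whether a model graph is Feller from the measure and the boundary of its balls \cite[Theorem 4.13]{W}. It has since been used to construct examples \cite{HMW} and to treat the Neumann semigroup \cite{KMW, HKMRW}. Our purpose is to give a simpler proof of this result, see Theorem \ref{t:model} in Section \ref{s:graph}.

The proof in \cite{W}, which follows \cite{PS}, is elliptic. It rests on a theorem of Azencott which equates the Feller property with the decay of the minimal positive solution of an exterior boundary problem. This solution is not explicit. One shows that it is spherically symmetric and decreasing, determines the limit of its flux, and then estimates it from both sides. The degree criteria of Hua, M\"unch and Wojciechowski \cite{HMW} also pass through Azencott's theorem, while Keller, M\"unch and Wojciechowski \cite{KMW} relate the Feller property to summable solutions of an elliptic equation.

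Here we do not solve any equation. We truncate the two series in the theorem so that they become finitely supported functions on the graph. Their Laplacians can be read off at once, and we insert them into Dynkin's formula, which for such functions is the fundamental theorem of calculus. We need neither the elliptic characterization nor any symmetry or monotonicity of a solution. The only facts which we quote belong to the construction of the heat semigroup.

The argument uses only inequalities for the Laplacians of the test functions. Hence, it also proves the comparison theorem \cite[Theorem 4.19]{W}, without the results on stochastic completeness from \cite{KLW} which are needed there, see Theorem \ref{t:comparison}. The uniform curvature criterion \cite[Theorem 4.2]{W} follows as well, see Theorem \ref{t:general}.

The three theorems are due to Wojciechowski, and our ingredients are classical. Test function criteria go back to Khas'minski\u{\i}; for versions concerning the Feller property see \cite{PS, W, C}. Barriers which are linear in time were used for this property in \cite{D} and \cite{W}. Our test functions come from the Green functions and mean hitting times of birth-death chains, see Remark \ref{r:origin}, and in the transient case we use the same superharmonic function as \cite{W}. What we add is the observation that finitely supported truncations settle the recurrent case, in both directions, directly on the level of the semigroup.

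Section \ref{s:setting} fixes the notation and recalls the heat semigroup. In Section \ref{s:Feller} we prove one test for the Feller property and one for its failure. In Section \ref{s:graph} we supply the test functions.

\section{Setting}\label{s:setting}
In this section we recall the framework of \cite{KL, W}.

\subsection{Weighted graphs}
A \emph{weighted graph} $G=(X,b,m)$ consists of a countably infinite set $X$, a symmetric function $b:X\times X\to[0,\infty)$ vanishing on the diagonal, and a measure $m:X\to(0,\infty)$. Vertices $x,y$ with $b(x,y)>0$ are \emph{neighbors}. As in \cite{W}, all graphs are connected and each vertex has finitely many neighbors.

Given a base point $x_0$, we write $\rho(x)$ for the combinatorial distance from $x$ to $x_0$ and let
\[ S_r=\{x \mid \rho(x)=r\},\qquad B_r=\{x \mid \rho(x)\leq r\},\qquad B_r^c=X\setminus B_r. \]
For $r\in\N_0$, the sets $S_r$ and $B_r$ are finite and non-empty.

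\subsection{Function spaces and the Laplacian}
We write $C_c(X)$ for the finitely supported real functions and $C_0(X)$ for their closure in the sup norm $\sn{\cdot}$. The indicator function of a set or vertex $A$ is $1_A$. For any $f:X\to\R$ let
\[ \Lp f(x)=\frac1{m(x)}\sum_{y\in X}b(x,y)(f(x)-f(y)). \]
The same symbol denotes the Friedrichs extension of $\Lp|_{C_c(X)}$ in $\ell^2(X,m)$.

\subsection{The heat semigroup}
Let $P_t=e^{-t\Lp}$. We use two standard facts, for which we refer to \cite[Sections 1 and 2]{KL}.
\begin{itemize}
\item[(H1)] $P_tf(x)=\sum_y p_t(x,y)f(y)m(y)$ with $p_t\geq0$ and $\sum_y p_t(x,y)m(y)\leq1$. This formula defines $P_t$ on all bounded functions.
\item[(H2)] Let $\Lp_nf=1_{B_n}\Lp f$, acting on the functions supported in $B_n$. The matrices $e^{-t\Lp_n}$ preserve positivity, and $e^{-t\Lp_n}\varphi\to P_t\varphi$ pointwise as $n\to\infty$ for every $\varphi\in C_c(X)$.
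\end{itemize}
Every $\varphi\in C_c(X)$ is in the domain of $\Lp$, so $\frac{d}{dt}P_t\varphi=-P_t\Lp\varphi$ in $\ell^2(X,m)$ and, hence, at each vertex. Integration gives \emph{Dynkin's formula}
\begin{equation}\label{e:dynkin}
P_t\varphi=\varphi-\int_0^tP_s\Lp\varphi\,ds,\qquad \varphi\in C_c(X).
\end{equation}

\section{The Feller Property}\label{s:Feller}
In this section we recall the definition and prove two tests, valid on any weighted graph.

\subsection{Definition}
\begin{definition}
We call $G$ \emph{Feller} if $P_t(C_0(X))\subseteq C_0(X)$ for all $t\geq0$.
\end{definition}

By (H1), $P_t$ is a contraction in the sup norm. Thus, $G$ is Feller as soon as $P_t1_y\in C_0(X)$ for all $y\in X$ and $t\geq0$.

\subsection{Test function criteria}
We begin with sufficient conditions.

\begin{proposition}\label{p:feller}
The graph $G$ is Feller if one of the following holds:
\begin{itemize}
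\item[(a)] There is a strictly positive $g\in C_0(X)$ with $\Lp g\geq0$.
\item[(b)] There are non-negative $v_n\in C_c(X)$ with $\Lp v_n\geq-1$ and $v_n\to\infty$ pointwise.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $y\in X$.

(a) On $B_n$ we have $\Lp_n(g1_{B_n})\geq\Lp g\geq0$, so $e^{-t\Lp_n}(g1_{B_n})$ is non-increasing in $t$. Therefore, once $y\in B_n$,
\[ g(y)\,e^{-t\Lp_n}1_y\leq e^{-t\Lp_n}(g1_{B_n})\leq g. \]
By (H2), $0\leq P_t1_y\leq g/g(y)$, so $P_t1_y\in C_0(X)$.

(b) By (H1) and \eqref{e:dynkin},
\begin{equation}\label{e:decay}
v_n(y)\,P_t1_y\leq P_tv_n\leq v_n+t.
\end{equation}
Thus, for large $n$, we have $0\leq P_t1_y\leq t/v_n(y)$ outside of the finite support of $v_n$. As $v_n(y)\to\infty$, this gives $P_t1_y\in C_0(X)$.
\end{proof}

Reversing the inequalities gives a test for the failure of the Feller property.

\begin{proposition}\label{p:nonfeller}
The graph $G$ is not Feller if there are non-negative $\psi,g_n,v_n\in C_c(X)$ and $v\in C_0(X)$ such that both of the following hold:
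\begin{itemize}
\item[(a)] $\Lp g_n\leq\psi$, $\sn{g_n}\to\infty$ and $g_n/\sn{g_n}\to1$ pointwise.
\item[(b)] $\Lp v_n\leq\psi-1_{B_n}$ and $v_n\leq v$.
\end{itemize}
\end{proposition}

\begin{proof}
By (a) and \eqref{e:dynkin},
\[ \sn{g_n}\,P_t1\geq P_tg_n\geq g_n-t\sn{\psi}. \]
Dividing by $\sn{g_n}$ and letting $n\to\infty$ gives $P_t1=1$ for all $t$. By (b) and \eqref{e:dynkin},
\[ \int_0^1P_s1_{B_n}\,ds\leq P_1v_n-v_n+\int_0^1P_s\psi\,ds\leq P_1v+\int_0^1P_s\psi\,ds. \]
The left-hand side increases to $1$ as $n\to\infty$, so the right-hand side is at least $1$ at every vertex. If $G$ were Feller, the right-hand side would vanish at infinity, by dominated convergence with $0\leq P_s\psi\leq\sn{\psi}$.
\end{proof}

\section{Graph Criteria}\label{s:graph}
In this section we apply the two tests to functions of the distance to a base point.

\subsection{A general criterion}
\begin{definition}
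The \emph{outer} and \emph{inner curvatures} of $x\in S_r$ with respect to $x_0$ are
\[ \ka_\pm(x)=\frac1{m(x)}\sum_{y\in S_{r\pm1}}b(x,y). \]
\end{definition}

We identify $f:\N_0\to\R$ with the function $f\circ\rho$ on $X$. For $x\in S_r$ we then have
\begin{equation}\label{e:radial}
\Lp f(x)=\ka_+(x)\big(f(r)-f(r+1)\big)-\ka_-(x)\big(f(r-1)-f(r)\big),
\end{equation}
where the last term is absent if $r=0$. Our first application will not be needed later.

\begin{theorem}[{\cite[Theorem 4.2]{W}}]\label{t:general}
Let $K>0$. If $\ka_+-\ka_-\leq K$ on $X$ for every choice of base point, then $G$ is Feller.
\end{theorem}

\begin{proof}
Taking $x$ as the base point shows that $\sum_yb(x,y)\leq Km(x)$ for every $x$, compare \cite[Section 3.2]{HMW}. Now fix a base point and let $v_n=\max\{n-\rho,0\}/K$. This function changes by at most $1/K$ along an edge, so $\Lp v_n\geq-1$ and Proposition \ref{p:feller} (b) applies.
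\end{proof}

\subsection{The spherically symmetric case}
We now come to the main theorem.

\begin{definition}
The graph $G$ is \emph{weakly spherically symmetric}, or a \emph{model}, if there is a base point $o$, the \emph{root}, for which $\ka_+$ and $\ka_-$ are constant on each sphere. We write $\ka_\pm(r)$ for their values on $S_r$ and let
\[ \bbr{r}=\sum_{x\in S_r}\sum_{y\in S_{r+1}}b(x,y)>0. \]
\end{definition}

On a model, $\ka_+(r)m(S_r)=\bbr{r}=\ka_-(r+1)m(S_{r+1})$. Hence, \eqref{e:radial} becomes
\begin{equation}\label{e:flux}
\Lp f(r)=\frac{F(r)-F(r-1)}{m(S_r)},
\end{equation}
where $F(r)=\bbr{r}(f(r)-f(r+1))$ for $r\geq0$ and $F(-1)=0$.

\begin{theorem}[{\cite[Theorem 4.13]{W}}]\label{t:model}
A model graph $G$ is Feller if and only if one of the following holds:
\begin{itemize}
\item[(1)] $\displaystyle\sum_r\frac1{\bbr{r}}<\infty$.
\item[(2)] $\displaystyle\sum_r\frac1{\bbr{r}}=\infty$ and $\displaystyle\sum_r\frac{m(B_r^c)}{\bbr{r}}=\infty$.
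\end{itemize}
\end{theorem}

The measure may be infinite, in which case every term of the last series is infinite.

\begin{proof}
For $n\geq1$ define
\begin{equation}\label{e:test}
g_n(r)=\sum_{k=r}^{n-1}\frac1{\bbr{k}},\qquad
v_n(r)=\sum_{k=r}^{n-1}\frac{m(B_n\setminus B_k)}{\bbr{k}}.
\end{equation}
Both functions are non-negative and vanish for $r\geq n$. For $0\leq r<n$, the quantity $F(r)$ in \eqref{e:flux} equals $1$ for $g_n$ and $m(B_n\setminus B_r)$ for $v_n$. For $r\geq n$, it is $0$ in both cases. Therefore,
\begin{equation}\label{e:laplacians}
\Lp g_n=\frac{1_o}{m(o)}-\frac{1_{S_n}}{m(S_n)},\qquad
\Lp v_n=\frac{m(B_n)}{m(o)}\,1_o-1_{B_n}.
\end{equation}
By monotone convergence, as $n\to\infty$, the functions $g_n$ and $v_n$ increase to
\[ g(r)=\sum_{k=r}^\infty\frac1{\bbr{k}},\qquad v(r)=\sum_{k=r}^\infty\frac{m(B_k^c)}{\bbr{k}}. \]

If (1) holds, then $0<g\in C_0(X)$ and $\Lp g=1_o/m(o)\geq0$. So $G$ is Feller by Proposition \ref{p:feller} (a).

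If (2) holds, then $v\equiv\infty$, while $\Lp v_n\geq-1$. So $G$ is Feller by Proposition \ref{p:feller} (b).

If neither holds, then $g\equiv\infty$, $v\in C_0(X)$ and $m(X)<\infty$. Here $\sn{g_n}=g_n(0)\to\infty$ and $g_n(0)-g_n(r)$ does not depend on $n\geq r$, so that $g_n/\sn{g_n}\to1$ pointwise. By \eqref{e:laplacians}, Proposition \ref{p:nonfeller} applies with $\psi=\frac{1+m(X)}{m(o)}\,1_o$. So $G$ is not Feller.
\end{proof}

\begin{remark}\label{r:origin}
The test functions have a familiar meaning, which the proof does not use. The function $g_n$ is the Dirichlet Green function of $B_{n-1}$ with pole $o$. For $r\leq n$, the difference $v_n(0)-v_n(r)$ is the classical expression for the mean time in which the radial birth-death chain, reflected at $n$, passes from $r$ to $0$. The non-Feller case is that of an entrance boundary in Feller's classification \cite{F}: the chain comes down from infinity, see \cite{BMR}.
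\end{remark}

\subsection{Comparison theorems}
We next transplant the functions \eqref{e:test} from a model to a general graph.

\begin{definition}
Let $G'$ be a model with curvatures $\ka'_\pm$. A graph $G$ has \emph{stronger curvature growth outside of a finite set} than $G'$ if, for some base point in $G$ and some $R\in\N_0$,
\[ \ka_+(x)\geq\ka'_+(r)\quad\textup{and}\quad\ka_-(x)\leq\ka'_-(r)\qquad\textup{for all } x\in S_r,\ r\geq R. \]
\emph{Weaker curvature growth} is defined by reversing both inequalities.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.19]{W}}]\label{t:comparison}
Let $G'$ be a model graph.
\begin{itemize}
\item[(1)] If $G'$ is Feller, then so is every graph $G$ with stronger curvature growth outside of a finite set than $G'$.
\item[(2)] If $G'$ is not Feller, then neither is any graph $G$ with weaker curvature growth outside of a finite set than $G'$.
\end{itemize}
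\end{theorem}

\begin{proof}
For a non-increasing $f:\N_0\to[0,\infty)$, define $f^*(x)=f(\max\{\rho(x),R\})$ on $G$. By \eqref{e:radial},
\[ \Lp f^*=0\ \textup{ on } B_R\setminus S_R,\qquad \Lp f^*=\big(f(R)-f(R+1)\big)\ka_+\geq0\ \textup{ on } S_R. \]
Let $\Lp'$ be the Laplacian of $G'$. On $S_r$ with $r>R$, formula \eqref{e:radial} gives $\Lp f^*\geq\Lp'f(r)$ in case (1) and $\Lp f^*\leq\Lp'f(r)$ in case (2). We apply this to the functions $g_n$ and $v_n$ of $G'$, for $n>R$, and to their limits $g$ and $v$ when these are finite.

(1) By Theorem \ref{t:model}, either $g$ is finite or $v\equiv\infty$. In the first case, $0<g^*\in C_0(X)$ and $\Lp g^*\geq0$. In the second, $v_n^*\to\infty$ pointwise and $\Lp v_n^*\geq-1$ by \eqref{e:laplacians}. In both cases, Proposition \ref{p:feller} shows that $G$ is Feller.

(2) By Theorem \ref{t:model}, $g\equiv\infty$ and $v$ is finite. Thus, $v_n^*\leq v^*\in C_0(X)$, $\sn{g_n^*}=g_n(R)\to\infty$ and $g_n^*/\sn{g_n^*}\to1$ pointwise. Moreover, $g_n(R)-g_n(R+1)$ does not depend on $n$ and $v_n(R)-v_n(R+1)\leq v(R)$. So $\Lp g_n^*$ and $\Lp v_n^*$ are bounded on the finite set $B_R$, uniformly in $n$. Together with \eqref{e:laplacians}, this gives a constant $C>0$ such that, for all $n>R$,
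\[ \Lp g_n^*\leq C1_{B_R},\qquad \Lp v_n^*\leq C1_{B_R}-1_{B_n}. \]
Proposition \ref{p:nonfeller} with $\psi=C1_{B_R}$ shows that $G$ is not Feller.
\end{proof}

\subsection{A decay estimate and an example}
The argument is quantitative. On every model graph, \eqref{e:decay} with $y=o$ and the functions \eqref{e:test} gives
\begin{equation}\label{e:kernel}
p_t(x,o)\leq\frac{t}{m(o)}\left(\sum_{k=0}^{n-1}\frac{m(B_n\setminus B_k)}{\bbr{k}}\right)^{-1}\qquad\textup{for } x\in S_n,\ n\geq1.
\end{equation}

\begin{example}
Consider $X=\N_0$ with edges of weight $1$ between consecutive integers and root $0$. Then $\bbr{r}=1$ and $v_n(0)=\sum_{j=1}^nj\,m(j)$, so the graph is Feller exactly when $\sum_jj\,m(j)=\infty$. For $m(j)=(j+1)^{-2-\epsilon}$ with $\epsilon>0$, we recover the non-Feller graphs of \cite[Example 4.20]{W}. In the borderline case $\epsilon=0$, the graph is Feller and \eqref{e:kernel} gives $p_t(n,0)=O(t/\log n)$ as $n\to\infty$.
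\end{example}

\end{document}
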